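\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\ovr}{\overline\varrho}
\newcommand{\vu}{\vc{u}}
\newcommand{\tvu}{\tilde{\vc{u}}}
\newcommand{\ovu}{\overline{\vc{u}}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vz}{\vc{z}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ep}{\varepsilon}
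\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the density of ``wild'' initial data\\ for the barotropic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chiodaroli and Feireisl proved that the initial data from which the barotropic Euler system has infinitely many admissible entropy solutions are $L^q$-dense, $q<\infty$. We give a short proof. It includes all the convex integration it needs, and quotes only the local existence of classical solutions. It also shows that smooth data can be made wild by a uniformly small change in one small ball.
\end{abstract}

\section{Introduction}

Since the work of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}, it has been known that the energy inequality does not select a unique weak solution of the Euler equations. Data for which uniqueness fails immediately are called wild. Their density was proved by Sz\'ekelyhidi and Wiedemann \cite{SW} for incompressible fluids, under the global energy inequality, and by Chiodaroli and Feireisl \cite{CF1} for barotropic fluids, under the local one. The purpose of this note is an elementary proof of the latter result.

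\subsection{Barotropic Euler system}

The density $\vr$ and the velocity $\vu$ of the fluid obey
\begin{equation}\label{euler}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)=0
\end{equation}
on the torus $\Td=(\R/2\mathbb{Z})^d$, $d\geq 2$. Throughout,
\begin{equation}\label{pressure}
p\in C^\infty(a,b),\quad p'>0\ \text{in }(a,b),\quad\text{where } 0\leq a<b\leq\infty .
\end{equation}
The energy density is
\[
E(\vr,\vu)=\tfrac12\vr|\vu|^2+P(\vr),\quad\text{where } \vr P'(\vr)-P(\vr)=p(\vr).
\]
We write $B_r=\{|x|<r\}$, and regard $B_r$ as a subset of $\Td$ when $r<1$.

\begin{Definition}[\bf Admissible entropy solution]
A pair $(\vr,\vu)$ is an \emph{admissible entropy solution} in $(0,T)\times\Td$ with data $(\vr_0,\vu_0)$ if
\begin{align}
\int_0^T\!\!\int_{\Td}\big[\vr\,\partial_t\varphi+\vr\vu\cdot\Grad\varphi\big]\dx\dt
&=-\int_{\Td}\vr_0\varphi(0,\cdot)\dx,\label{mass}\\
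\int_0^T\!\!\int_{\Td}\big[\vr\vu\cdot\partial_t\bfphi+\big(\vr\vu\otimes\vu+p(\vr)\I\big):\Grad\bfphi\big]\dx\dt
&=-\int_{\Td}\vr_0\vu_0\cdot\bfphi(0,\cdot)\dx,\label{mom}\\
\int_0^T\!\!\int_{\Td}\big[E(\vr,\vu)\partial_t\varphi+\big(E(\vr,\vu)+p(\vr)\big)\vu\cdot\Grad\varphi\big]\dx\dt
&\geq-\int_{\Td}E(\vr_0,\vu_0)\varphi(0,\cdot)\dx\label{energy}
\end{align}
for all scalar $\varphi$ and vector valued $\bfphi$ of class $C^1_c([0,T)\times\Td)$, with $\varphi\geq0$ in \eqref{energy}.
\end{Definition}

\subsection{Wild data, main result}

\begin{Definition}[\bf Wild data]
The data $(\vr_0,\vu_0)$ are \emph{wild} if, for some $T_{\rm w}>0$ and every $T\in(0,T_{\rm w})$, they generate infinitely many admissible entropy solutions in $(0,T)\times\Td$ that are bounded and have $\vr>0$.
\end{Definition}

\begin{mdframed}
\begin{Theorem}[\bf Density of wild data]\label{main}
Assume \eqref{pressure}, and let
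\begin{equation}\label{data}
(\vr_0,\vu_0)\in W^{k,2}(\Td;\R^{1+d}),\quad k>\tfrac d2+1,\quad a<\inf_{\Td}\vr_0\leq\sup_{\Td}\vr_0<b .
\end{equation}
For every $\ep>0$ there are wild data $(\vr_{0,\ep},\vu_{0,\ep})$ with
\[
\|\vr_{0,\ep}-\vr_0\|_{L^q(\Td)}<\ep,\quad\|\vu_{0,\ep}-\vu_0\|_{L^q(\Td;\R^d)}<\ep
\quad\text{for all } 1\leq q\leq\infty .
\]
Moreover, these data agree with $(\vr_0,\vu_0)$ outside $B_\ep$, and the infinitely many solutions can be taken to satisfy \eqref{energy} with equality.
\end{Theorem}
\end{mdframed}

For $d=2,3$ and $q<\infty$, the first assertion is \cite[Theorem 1.3]{CF1}. The proof there perturbs a smooth solution on the whole torus. It relies on two abstract convex integration theorems with variable coefficients from \cite{Fe}, and on a suitably decaying energy profile. Earlier, Chen, Vasseur, and Yu \cite{CVY} had obtained density for global in time solutions satisfying only the integrated energy inequality. Recently, Boutros and Markfelder \cite{BM} obtained global in time solutions satisfying \eqref{energy} for $p=\kappa\vr^\gamma$, $1<\gamma\leq1+2/d$. They use measure-valued solutions and the general convex integration theorems of \cite{BMT}.

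Our proof is local in space. We make the data constant near one point, so that the classical solution stays constant in a small ball for a short time. In that ball we lower the density slightly and compensate for the lost pressure by an oscillating velocity of constant modulus. The energy balance then holds automatically, and the only convex integration problem left has constant coefficients. We solve it by one explicit iteration, which produces the solution and its initial value together. Non-uniqueness is obtained by rotating the solution inside a space-time cone.

Most ingredients have a history. The linear system for subsolutions, its plane waves, their localization by a third order potential, and the ball in which kinetic energy compensates for a pressure deficit are due to De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. Chiodaroli and Feireisl \cite{CF2} pasted wild solutions of Riemann problems to smooth solutions in order to treat the complete Euler system. Solutions with finitely many states were constructed by Luo, Xie, and Xin \cite{LXX}, see also \cite{AF}. Our iteration is a version for several states of the model scheme for the constraint $|u|=1$ in Sz\'ekelyhidi's notes \cite{Sz}, and follows the principle explained there that controlled weak convergence implies strong convergence. A different self-contained iteration, which controls only the total energy, was given by Demmel and Wiedemann \cite{DW} for the incompressible system. What we add is the reduction of Theorem \ref{main} to a single ball and the short treatment of the resulting problem in Section \ref{ci}.

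\section{Convex integration ansatz}

\subsection{Smooth solutions near a state of rest}

The only result we quote is the classical local existence theorem, see Kato \cite{Ka} or \cite[Theorem 13.1]{BS}.

\begin{Proposition}[\bf Local existence]\label{local}
If \eqref{pressure} and \eqref{data} hold, then for some $T>0$ system \eqref{euler} has a solution $(\tvr,\tvu)\in C^1([0,T]\times\Td)$ with data $(\vr_0,\vu_0)$ and $a<\tvr<b$.
\end{Proposition}

Such a solution satisfies \eqref{mass}--\eqref{energy} with equality. We also need a standard form of the finite speed of propagation.

\begin{Lemma}[\bf Persistence of rest]\label{rest}
Suppose that this solution equals a constant state $(\ovr,0)$ on $\{0\}\times B_{2r}$, $r<1/2$. Then it equals $(\ovr,0)$ on $[0,T_1]\times B_r$ for some $T_1\in(0,T]$.
\end{Lemma}

\begin{proof}
Put
\[
\eta=E(\tvr,\tvu)-P(\ovr)-P'(\ovr)(\tvr-\ovr),\qquad \Phi=\big(\eta+p(\tvr)-p(\ovr)\big)\tvu .
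\]
The energy and mass balances give $\partial_t\eta+\Div\Phi=0$. Since $P''=p'/\vr>0$ and the solution has compact range, $\eta$ is comparable to $|\tvr-\ovr|^2+|\tvu|^2$. Hence $|\Phi|\leq L\eta$ for some $L>0$. By the divergence theorem, $\int_{B_{2r-Lt}}\eta(t,x)\dx$ is non-increasing in $t$, and it vanishes at $t=0$. Take $T_1=\min\{T,r/L\}$.
\end{proof}

\subsection{Ansatz in a ball}

We call a pair of bounded measurable fields $\vv:(0,\infty)\times\R^d\to\R^d$, $\vv_0:\R^d\to\R^d$ a solution of the \emph{reduced system} if
\begin{equation}\label{red}
\begin{aligned}
\int_0^\infty\!\!\int_{\R^d}\vv\cdot\Grad\varphi\dx\dt&=0,\\
\int_0^\infty\!\!\int_{\R^d}\Big[\vv\cdot\partial_t\bfphi+\Big(\vv\otimes\vv-\frac{|\vv|^2}{d}\I\Big):\Grad\bfphi\Big]\dx\dt&=-\int_{\R^d}\vv_0\cdot\bfphi(0,\cdot)\dx
\end{aligned}
\end{equation}
for all $\varphi,\bfphi$ of class $C^1_c([0,\infty)\times\R^d)$. We shall look for solutions with
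\begin{equation}\label{unit}
|\vv|=1_{(0,1)\times B_1}\ \text{a.e.},\qquad|\vv_0|=1_{B_1}\ \text{a.e.}
\end{equation}

\begin{Lemma}[\bf Pasting]\label{paste}
Let $(\tvr,\tvu)$ be a $C^1$ solution of \eqref{euler} in $[0,T]\times\Td$ that equals $(\ovr,0)$ on $[0,T]\times B_r$, $r<1$. Let $\sigma\in(a,\ovr)$ and $c>0$ satisfy
\begin{equation}\label{balance}
p(\sigma)+\frac{\sigma c^2}{d}=p(\ovr),
\end{equation}
and assume $T\leq r/c$. Given $(\vv,\vv_0)$ satisfying \eqref{red} and \eqref{unit}, set
\[
\vw(t,x)=c\,\vv(ct/r,x/r),\qquad \vw_0(x)=c\,\vv_0(x/r).
\]
Then
\begin{equation}\label{ansatz}
(\vr,\vu)=\begin{cases}(\sigma,\vw)&\text{for }x\in B_r,\\ (\tvr,\tvu)&\text{for }x\notin B_r\end{cases}
\end{equation}
is an admissible entropy solution in $(0,T)\times\Td$, with equality in \eqref{energy}. Its data are $(\sigma,\vw_0)$ in $B_r$ and $(\tvr,\tvu)(0,\cdot)$ elsewhere.
\end{Lemma}

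\begin{proof}
The pair $(\vw,\vw_0)$ solves \eqref{red}, and $|\vw|=|\vw_0|=c1_{B_r}$ a.e.\ for $0<t<T$. Subtract the densities and fluxes of $(\tvr,\tvu)$ in \eqref{mass}--\eqref{energy} from those of $(\vr,\vu)$. With $e=\frac12\sigma c^2+P(\sigma)$, the differences are:
\[
\begin{array}{l|c|c}
&\text{density}&\text{flux}\\ \hline
\text{mass}&(\sigma-\ovr)1_{B_r}&\sigma\vw\\[2pt]
\text{momentum}&\sigma\vw&\sigma\vw\otimes\vw+\big(p(\sigma)-p(\ovr)\big)1_{B_r}\I\\[2pt]
\text{energy}&\big(e-P(\ovr)\big)1_{B_r}&\big(e+p(\sigma)\big)\vw
\end{array}
\]
The initial densities differ by the same expressions, with $\vw_0$ in place of $\vw$.

In the first and third rows, the density is independent of time and equal to its initial value, while the flux is divergence free by the first identity in \eqref{red}. In the second row, \eqref{balance} turns the flux into $\sigma(\vw\otimes\vw-\frac1d|\vw|^2\I)$, so the second identity in \eqref{red} applies. Thus each row satisfies the weak form of its conservation law, including the initial term. Adding the corresponding identities for $(\tvr,\tvu)$ gives the claim.
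\end{proof}

\section{Convex integration with finitely many velocities}\label{ci}

Our aim in this section is to find infinitely many solutions of \eqref{red}, \eqref{unit} with the same $\vv_0$.

\subsection{Subsolutions}

Let $Z=\{\vz_1,\dots,\vz_M\}$ consist of the unit vectors $\pm\vc{e}_l$ and $(\pm\vc{e}_l\pm\vc{e}_m)/\sqrt2$, $1\leq l,m\leq d$, $l\neq m$. Denote by $\delta_1,\dots,\delta_M$ the standard basis of $\R^M$, and by $\R^{d\times d}_{0,\rm sym}$ the space of symmetric traceless matrices. Define
\[
\cA:\R^M\to\R^d\times\R^{d\times d}_{0,\rm sym},\qquad
\cA\lambda=\sum_{i=1}^M\lambda_i\Big(\vz_i,\ \vz_i\otimes\vz_i-\frac1d\I\Big).
\]
The set $Z$ is invariant under sign changes and permutations of the coordinates. Hence $\sum_i\vz_i=0$ and $\sum_i\vz_i\otimes\vz_i$ is a multiple of $\I$, so that $\cA(1,\dots,1)=0$.

The map $\cA$ is onto. Indeed, subtracting the terms of opposite vectors shows that its range contains $\R^d\times\{0\}$, and the matrices $\vz_i\otimes\vz_i$ span all symmetric matrices. Since $\cA(1,\dots,1)=0$, it follows that $\cA$ has a linear right inverse $S$ with values in the hyperplane $\{\sum_i\lambda_i=0\}$.

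Fix a bounded open set $O\subset\R\times\R^d$, and let $O_0=\{x:(0,x)\in O\}$, which may be empty.

\begin{Definition}[\bf Subsolution]
A \emph{subsolution} is a smooth map $\lambda:O\to\R^M$ with positive components, $\sum_i\lambda_i=1$, such that $(\vv,\mathbb{F})=\cA\lambda$ is compactly supported in $O$ and
\begin{equation}\label{lin}
\Div\vv=0,\qquad\partial_t\vv+\Div\mathbb{F}=0 .
\end{equation}
\end{Definition}

For example, the constant $\lambda^0=(1/M,\dots,1/M)$ is a subsolution. To treat $\vv$ and $\vv_0$ simultaneously, we use the finite measure $\mu$ on $O$ given by
\[
\int f\,{\rm d}\mu=\int_O f\dx\dt+\int_{O_0}f(0,x)\dx .
\]
In this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the scalar product of $L^2(\mu)$.

\subsection{Oscillations}

\begin{Lemma}[\bf Exchange between two velocities]\label{osc}
Let $\lambda$ be a subsolution, $i\neq j$, and $\chi\in C^\infty_c(O)$, $0\leq\chi\leq1$. There are $\omega^N$ such that $\lambda+\omega^N$ is a subsolution for all large $N$, and
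\[
\omega^N\to0\ \text{weakly in }L^2(\mu),\qquad\|\omega^N\|\to\|\chi\lambda_i\lambda_j\|\quad\text{as }N\to\infty .
\]
\end{Lemma}

\begin{proof}
The vector $\vc{y}=\vz_i-\vz_j$ is orthogonal to $\vz_i+\vz_j$. As $d\geq2$, we can write $\vz_i+\vz_j=2s\bfxi$ with $s\geq0$ and a unit vector $\bfxi\perp\vc{y}$. For a smooth scalar function $\psi(t,x)$, put
\[
\vc{h}=(\bfxi\cdot\Grad\psi)\,\vc{y}-(\vc{y}\cdot\Grad\psi)\,\bfxi,\qquad
\cL\psi=\Big(\Delta_x\vc{h},\ -\partial_t\big(\Grad\vc{h}+(\Grad\vc{h})^T\big)\Big).
\]
Since $\Div\vc{h}=0$, the pair $\cL\psi$ takes values in $\R^d\times\R^{d\times d}_{0,\rm sym}$ and solves \eqref{lin}. If $\psi=g(\theta)$ with $\theta=\bfxi\cdot x-st$, then $\vc{h}=g'(\theta)\vc{y}$, and so
\[
\cL\psi=g'''(\theta)\big(\vc{y},\ s(\vc{y}\otimes\bfxi+\bfxi\otimes\vc{y})\big)
=g'''(\theta)\big(\vz_i-\vz_j,\ \vz_i\otimes\vz_i-\vz_j\otimes\vz_j\big)
=g'''(\theta)\,\cA(\delta_i-\delta_j).
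\]
Now take $\alpha=\chi\lambda_i\lambda_j$ and $\psi_N=N^{-3}\alpha\cos(N\theta)$. The operator $\cL$ is homogeneous of order three with constant coefficients. Leibniz' rule therefore gives
\[
\cL\psi_N=\alpha\sin(N\theta)\,\cA(\delta_i-\delta_j)+R_N,
\]
where $R_N$ is smooth, supported in ${\rm supp}\,\chi$, and $\sup|R_N|\leq C/N$. Define
\[
\omega^N=\alpha\sin(N\theta)(\delta_i-\delta_j)+SR_N .
\]
The components of $\omega^N$ add up to zero, and $\cA\omega^N=\cL\psi_N$ is a compactly supported solution of \eqref{lin}. Moreover,
\[
\lambda_i-\alpha\geq\lambda_i(1-\lambda_j)>0,\qquad\lambda_j-\alpha\geq\lambda_j(1-\lambda_i)>0 .
\]
Thus, on the compact set ${\rm supp}\,\chi$, all components of $\lambda+\alpha\sin(N\theta)(\delta_i-\delta_j)$ have a positive lower bound independent of $N$. Outside this set $\omega^N=0$. Hence $\lambda+\omega^N$ is a subsolution for large $N$.

Finally, $|\omega^N|^2=\alpha^2(1-\cos(2N\theta))+\mathcal{O}(1/N)$. Both limits follow from the Riemann--Lebesgue lemma, which applies in $O$ and in $O_0$ because $\bfxi\neq0$.
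\end{proof}

\subsection{Existence of one solution}

\begin{Proposition}[\bf Filling an open set]\label{fill}
For every bounded open $O\subset\R\times\R^d$, there is a solution $(\vv,\vv_0)$ of \eqref{red} such that $\vv\in Z$ a.e.\ in $O\cap\{t>0\}$, $\vv_0\in Z$ a.e.\ in $O_0$, and both fields vanish elsewhere.
\end{Proposition}

\begin{proof}
Choose $\chi_n\in C_c^\infty(O)$ with $0\leq\chi_n\leq1$ and $\chi_n\to1$ pointwise in $O$. Let $(i_n,j_n)_{n\geq1}$ run through each pair of distinct indices infinitely often. Starting from $\omega_0=\lambda^0$, Lemma \ref{osc} gives successively subsolutions $\lambda^n=\lambda^{n-1}+\omega_n$ such that
\begin{equation}\label{iter}
|\langle\omega_n,\omega_m\rangle|\leq2^{-n}\ \text{ for }0\leq m<n,\qquad
\big\|\chi_n\lambda^{n-1}_{i_n}\lambda^{n-1}_{j_n}\big\|\leq\|\omega_n\|+2^{-n}.
\end{equation}
Then $\sum_{m\neq n}|\langle\omega_n,\omega_m\rangle|\leq2\sum_n n2^{-n}=4$. As $\lambda^n=\omega_0+\dots+\omega_n$ and $|\lambda^n|\leq1$,
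\[
\sum_{m=0}^n\|\omega_m\|^2\leq\|\lambda^n\|^2+4\leq\mu(O)+4 .
\]
The whole double series $\sum_{m,n}|\langle\omega_n,\omega_m\rangle|$ is therefore convergent, and its tails bound $\|\lambda^n-\lambda^m\|^2$. Consequently $\lambda^n\to\lambda$ in $L^2(\mu)$ for some $\lambda$, and $\|\omega_n\|\to0$.

Fix $i\neq j$, and let $n\to\infty$ in the second inequality of \eqref{iter} along those $n$ for which $(i_n,j_n)=(i,j)$. The three factors are bounded by $1$ and converge in $L^2(\mu)$, so $\lambda_i\lambda_j=0$ $\mu$-a.e. Since also $\sum_i\lambda_i=1$, we get $\lambda\in\{\delta_1,\dots,\delta_M\}$ $\mu$-a.e. This means that
\[
\cA\lambda=\Big(\vc{V},\ \vc{V}\otimes\vc{V}-\frac{|\vc{V}|^2}{d}\I\Big)\quad\text{with }\vc{V}\in Z\quad\mu\text{-a.e.}
\]
Let $\vv$ and $\vv_0$ be the restrictions of $\vc{V}$ to $O\cap\{t>0\}$ and to $\{0\}\times O_0$, extended by zero.

Extended by zero, $(\vv^n,\mathbb{F}^n)=\cA\lambda^n$ is a smooth solution of \eqref{lin} in $\R\times\R^d$. Integration by parts gives
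\[
\int_0^\infty\!\!\int_{\R^d}\vv^n\cdot\Grad\varphi\dx\dt=0,\qquad
\int_0^\infty\!\!\int_{\R^d}\big[\vv^n\cdot\partial_t\bfphi+\mathbb{F}^n:\Grad\bfphi\big]\dx\dt=-\int_{\R^d}(\vv^n\cdot\bfphi)(0,\cdot)\dx .
\]
Convergence in $L^2(\mu)$ lets us pass to the limit in every term, including the initial one. We obtain \eqref{red}.
\end{proof}

\subsection{Existence of infinitely many solutions}

\begin{Proposition}[\bf Rotation in a cone]\label{many}
There are a field $\vv_0$ and a family of fields $\vv$ satisfying \eqref{red}, \eqref{unit} such that, for every $\tau>0$, infinitely many of them are distinct in $(0,\tau)\times B_1$.
\end{Proposition}

\begin{proof}
Consider the disjoint open sets
\[
K=\{(t,x):|x|<t<1\},\qquad G=\{(t,x):-1<t<|x|<1\}.
\]
Up to a null set, $K$ and $G\cap\{t>0\}$ partition $(0,1)\times B_1$. Their initial slices are $K_0=\emptyset$ and $G_0=B_1\setminus\{0\}$. Proposition \ref{fill} provides corresponding solutions $(\vv^K,0)$ and $(\vv^G,\vv_0)$. For an orthogonal matrix $Q$, set
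\[
\vv_Q(t,x)=\vv^G(t,x)+Q\,\vv^K(t,Q^Tx).
\]
Both \eqref{red} and $K$ are invariant under orthogonal transformations. The second summand thus solves \eqref{red} with zero data and vanishes outside $K$. Since the two summands are nowhere both non-zero, the quadratic term in \eqref{red} is additive. Hence $(\vv_Q,\vv_0)$ satisfies \eqref{red} and \eqref{unit} for every $Q$.

Fix $\tau>0$. The field $\vv^K$ takes some value $\vz\in Z$ on a subset of $K\cap\{t<\tau\}$ of positive measure. Then $\vv_Q$ takes the value $Q\vz$ on a subset of $(0,\tau)\times B_1$ of positive measure. As $Q$ varies, $Q\vz$ covers the unit sphere, whereas each single $\vv_Q$ takes only finitely many values. So uncountably many of the $\vv_Q$ are distinct in $(0,\tau)\times B_1$.
\end{proof}

\section{Adjusting the initial data}

We now prove Theorem \ref{main}. For a constant vector $\ovu$, the Galilean transformation
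\[
(\vr,\vu)(t,x)\mapsto(\vr,\vu+\ovu)(t,x-t\ovu)
\]
is a bijection between the admissible entropy solutions with data $(\vr_0,\vu_0)$ and those with data $(\vr_0,\vu_0+\ovu)$. It also preserves equality in \eqref{energy}. Indeed, $E(\vr,\vu+\ovu)=E(\vr,\vu)+\ovu\cdot\vr\vu+\frac12|\ovu|^2\vr$, and the new energy balance is the same combination of \eqref{energy}, \eqref{mom}, and \eqref{mass}. As the data are continuous, we may therefore assume $\vu_0(0)=0$. Put $\ovr=\vr_0(0)$.

Choose $0<r<\min\{1/6,\ep/3\}$ so that $|\vr_0-\ovr|\leq\ep/2$ and $|\vu_0|\leq\ep/2$ in $B_{3r}$. Take $\zeta\in C_c^\infty(B_{3r})$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_{2r}$. The data
\[
\tvr_0=\zeta\ovr+(1-\zeta)\vr_0,\qquad\tvu_0=(1-\zeta)\vu_0
\]
satisfy \eqref{data}. By Proposition \ref{local} and Lemma \ref{rest}, they generate a $C^1$ solution $(\tvr,\tvu)$ in some $[0,T_1]\times\Td$ that equals $(\ovr,0)$ on $[0,T_1]\times B_r$.

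For $\sigma\in(a,\ovr)$, relation \eqref{balance} defines $c>0$ because $p'>0$, and $c\to0$ as $\sigma\to\ovr$. Fix $\sigma$ with $\ovr-\sigma<\ep/2$ and $c<\ep/2$. With $\vv_0$ from Proposition \ref{many}, define
\[
(\vr_{0,\ep},\vu_{0,\ep})(x)=\begin{cases}\big(\sigma,\ c\,\vv_0(x/r)\big)&\text{for }x\in B_r,\\ (\tvr_0,\tvu_0)(x)&\text{for }x\notin B_r,\end{cases}
\qquad T_{\rm w}=\min\{T_1,r/c\}.
\]
Both $\vr_{0,\ep}-\vr_0$ and $\vu_{0,\ep}-\vu_0$ have $L^\infty$ norm less than $\ep$. They vanish outside $B_{3r}\subset B_\ep$, and $|B_{3r}|\leq1$. Hence all their $L^q$ norms are less than $\ep$.

Let $0<T<T_{\rm w}$. By Lemma \ref{paste}, each field $\vv$ of Proposition \ref{many} yields an admissible entropy solution \eqref{ansatz} in $(0,T)\times\Td$ with data $(\vr_{0,\ep},\vu_{0,\ep})$. It is bounded, its density is bounded away from zero, and it satisfies \eqref{energy} with equality. Taking $\tau=cT/r$ in Proposition \ref{many}, we see that infinitely many of these solutions are distinct. This proves Theorem \ref{main}. \qed

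\section{Concluding remarks}

The construction also applies in a smooth bounded domain $\Omega$ with impermeable boundary, for smooth data equal to a constant state of rest near $\partial\Omega$. Extend the data by that constant to a large torus, and center the balls at an interior point of $\Omega$. By Lemma \ref{rest}, applied in finitely many balls covering $\partial\Omega$, the solutions stay at rest near the boundary for a short time. They can then be restricted to $\Omega$.

As in \cite{CF1}, the time $T_{\rm w}$ depends on $\ep$, so the global in time theorem of \cite{BM} is not recovered. The solutions also differ from those of \cite{CF1}, which have a $C^1$ density and oscillate on the whole torus. Ours are classical outside one small moving ball, and their density jumps across its boundary.

\begin{thebibliography}{99}

\bibitem{AF} A.~Abbatiello and E.~Feireisl. On ``discrete'' solutions of the Euler system of gas dynamics. arXiv:2608.00126, 2026.

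\bibitem{BS} S.~Benzoni-Gavage and D.~Serre. \emph{Multidimensional hyperbolic partial differential equations: first-order systems and applications}. Oxford University Press, 2007.

\bibitem{BM} D.~W.~Boutros and S.~Markfelder. Non-uniqueness of global-in-time admissible weak solutions to the isentropic compressible Euler equations for a dense set of initial data. arXiv:2606.14308, 2026.

\bibitem{BMT} D.~W.~Boutros, S.~Markfelder, and E.~S.~Titi. A generalized framework for $L^r$ convex integration and its application to geophysical models. arXiv:2606.12192, 2026.

\bibitem{CVY} R.~M.~Chen, A.~F.~Vasseur, and C.~Yu. Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics. arXiv:2103.04905, 2021.

\bibitem{CF1} E.~Chiodaroli and E.~Feireisl. On the density of ``wild'' initial data for the barotropic Euler system. arXiv:2208.04810, 2022.

\bibitem{CF2} E.~Chiodaroli and E.~Feireisl. Glimm's method and density of wild data for the Euler system of gas dynamics. arXiv:2304.14716, 2023.

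\bibitem{DS1} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math. (2)}, 170:1417--1436, 2009.

\bibitem{DS2} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. On admissibility criteria for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.}, 195:225--260, 2010.

\bibitem{DW} J.~Demmel and E.~Wiedemann. Global existence of admissible weak solutions for the incompressible Euler equations. arXiv:2612.15427, 2026.

\bibitem{Fe} E.~Feireisl. Weak solutions to problems involving inviscid fluids. In \emph{Mathematical fluid dynamics, present and future}, Springer Proc. Math. Stat. 183, pages 377--399. Springer, 2016.

\bibitem{Ka} T.~Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Ration. Mech. Anal.}, 58:181--205, 1975.

\bibitem{LXX} T.~Luo, C.~Xie, and Z.~Xin. Non-uniqueness of admissible weak solutions to compressible Euler systems with source terms. arXiv:1506.01103, 2015.

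\bibitem{Sz} L.~Sz\'ekelyhidi, Jr. From isometric embeddings to turbulence. Lecture notes, Leipzig.

\bibitem{SW} L.~Sz\'ekelyhidi, Jr. and E.~Wiedemann. Young measures generated by ideal incompressible fluid flows. \emph{Arch. Ration. Mech. Anal.}, 206:333--366, 2012.

\end{thebibliography}

\end{document}
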